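\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ze}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ochi}{\overline{\chi}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Essential self-adjointness with chaotic trapping]{Essential self-adjointness of real principal type operators with chaotic trapping}
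\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real principal type operators with asymptotically constant coefficients are known to be essentially self-adjoint when no null bicharacteristic is trapped. We prove that they remain so when the flow on the trapped set has one dominant expanding and one dominant contracting direction, provided the set contains no curve tangent to either. No bound on its dimension or entropy is needed, and trapped bicharacteristics may be incomplete. For such flows in dimension three, completeness of almost every null bicharacteristic implies essential self-adjointness, and under Axiom~A the two properties are equivalent.
\end{abstract}

\maketitle

\section{Introduction}

Let $P=\Op(p)$ be a differential operator of real principal type on $\re^n$, where $p$ is real and $\Op$ is the Weyl quantization. We ask when $P$ is essentially self-adjoint if some null bicharacteristics never reach infinity. We write $x=(x',x'')\in\re^{n'}\times\re^{n''}$, with $n'\ge1$ and $n''\ge0$, and require decay in $x'$ only. The case $n''=0$ is the setting of Nakamura and Taira \cite{NT1}. The case $n''=1$ contains Klein--Gordon operators whose coefficients keep oscillating in the time variable $x''$.

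\begin{ass}\label{assa}
Let $m\ge2$ and
\[
p=\sum_{|\alpha|\le m}a_\alpha(x)\xi^\alpha,\quad p_m=\sum_{|\alpha|=m}a_\alpha(x)\xi^\alpha,\quad p_0=\sum_{|\alpha|=m}b_\alpha\xi^\alpha,
\]
with real coefficients, and put $b_\alpha=0$ for $|\alpha|<m$. For some $\mu\in(0,1]$ and all $\beta\in\ze_+^n$,
\[
|\pa_x^\beta(a_\alpha(x)-b_\alpha)|\le C_\beta\jap{x'}^{-\mu-|\beta|}.
\]
Moreover $|\pa_\xi p_m|\ge c|\xi|^{m-1}$ with $c>0$, and $\pa_{\xi'}p_0\ne0$ on $p_0^{-1}(0)\setminus\{0\}$.
\end{ass}

Put $q=|\xi|^{1-m}p_m$. Its Hamilton flow $\Phi_t$ is complete and homogeneous. It induces a flow $\varphi_t$ on $S^*=\re^n\times S^{n-1}$, which preserves the smooth hypersurface $\Sigma=\{q=0\}$. The \emph{trapped set} $K\subset\Sigma$ is the union of the trajectories on which $x'$ is bounded. The null bicharacteristics of $p_m$ are the trajectories of $\Phi_t$ over $\Sigma$, parametrized by $\int|\xi(t)|^{1-m}dt$. One is \emph{complete} if this parameter covers $\re$. ``Almost every'' refers to any smooth volume on $\Sigma$.

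The non-trapping condition of \cite{NT1} is $K=\emptyset$. We replace it by two conditions. ``Periodic'' always means $\ze^{n''}$-periodic in $x''$, which is no restriction if $n''=0$.

\begin{ass}\label{assb}
The symbol $p_m$ is periodic, and over $K$ there is a continuous, periodic, invariant splitting $T\Sigma=E^u\oplus E^c\oplus E^s$. Here $\dim E^u=\dim E^s=1$, the bundle $E^c$ contains the flow direction, and for some $C,c>0$ and all $t\ge0$,
\[
\norm{d\varphi_t|_{E^c}}\le Ce^{-ct}\norm{d\varphi_t|_{E^u}},\qquad
\norm{d\varphi_{-t}|_{E^c}}\le Ce^{-ct}\norm{d\varphi_{-t}|_{E^s}}.
\]
\end{ass}

\begin{ass}\label{assc}
$K$ contains no nonconstant $C^1$ curve everywhere tangent to $E^u$, and none everywhere tangent to $E^s$.
\end{ass}

Our main result is as follows.

\begin{thm}\label{main}
Under Assumptions \ref{assa}, \ref{assb} and \ref{assc}, $P$ is essentially self-adjoint on $C_c^\infty(\re^n)$.

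Moreover, for each $R_0>0$ there is $\e>0$ such that the same is true of every operator, periodic or not, which satisfies Assumption \ref{assa} and whose principal coefficients equal those of $P$ for $|x'|\ge R_0$ and differ from them by at most $\e$ in $C^3(\re^n)$.
\end{thm}

For $n=3$ there are only two directions transversal to a null bicharacteristic, and Assumption \ref{assb} is the natural notion of hyperbolic trapping. In this dimension Assumption \ref{assc} follows from classical completeness. We say that \emph{Axiom A} holds if $p_m$ is periodic and $K/\ze^{n''}$ contains finitely many hyperbolic basic sets such that every half-trajectory in $\Sigma$ with bounded $x'$ converges to one of them.

\begin{thm}\label{equiv}
Suppose Assumption \ref{assa}.
\begin{enumerate}
\item Let $n=3$ and suppose Assumption \ref{assb}. If almost every null bicharacteristic is complete, then Assumption \ref{assc} holds, and so $P$ is essentially self-adjoint.
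\item Let $n$ be arbitrary and suppose Axiom A. If $P$ is essentially self-adjoint, then almost every null bicharacteristic is complete.
\end{enumerate}
\end{thm}

Thus, for $n=3$ and under Assumption \ref{assb} and Axiom A, quantum completeness is equivalent to classical completeness almost everywhere.

\begin{cor}\label{KG}
Let $h$ be a Riemannian metric on $\re^2$ with $\pa^\beta(h_{jk}-\delta_{jk})=O(\jap{x'}^{-\mu-|\beta|})$, whose geodesic flow is hyperbolic on its trapped set. Let $g$ be a metric on $\re^{2+1}$ with bounded derivatives of all orders, equal to $h-dt^2$ for $|x'|\ge R_0$. If $g$ is close enough to $h-dt^2$ in $C^3$, then $\Box_g$ is essentially self-adjoint on $C_c^\infty$ in $L^2(g)$.
\end{cor}

\begin{rem}
The metric $g$ need not settle down as $t\to\pm\infty$, and it can be null geodesically incomplete. See Appendix \ref{appc} for this and for an example with $n''=0$ and $K\neq\emptyset$.
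\end{rem}

\begin{rem}
Nothing is assumed about the dynamics within $E^c$. But the proof needs $E^u$ and $E^s$ to be lines, which is a real restriction for $n\ge4$. Appendix \ref{appc} also shows that in dimension four our local regularity result fails if Assumption \ref{assc} is replaced by a measure zero condition. We do not know whether Axiom A can be dropped from Theorem \ref{equiv}(2) when $n=3$ and Assumption \ref{assb} holds.
\end{rem}

Self-adjointness of Klein--Gordon operators is the basis of the operator theoretic definition of the Feynman propagator \cite{DS}. Under non-trapping conditions it was proved by Vasy \cite{Va}, by Nakamura and Taira \cite{NT1,NT3}, and for radiative spacetimes by Jia, Molodyk and Sussman \cite{JMS}. Asymptotically static metrics with compact Cauchy surface are treated in \cite{NT2}. Geodesic completeness alone is not sufficient \cite{Ka}. Colin de Verdi\`ere and Le Bihan \cite{CL} conjectured that classical and quantum completeness are equivalent on closed manifolds. They and Taira \cite{Ta} proved this for operators on the circle, and \cite{CL} also treats generic Lorentzian tori. Their examples show how sinks of the flow destroy self-adjointness. We know of no published result allowing a fractal trapped set along which the frequency changes exponentially.

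For elliptic operators, hyperbolic trapping was studied by Nonnenmacher and Zworski \cite{NZ1} under a pressure condition. The fractal uncertainty principle of Bourgain and Dyatlov \cite{BD} removes that condition in two dimensions; see Dyatlov, Jin and Nonnenmacher \cite{DJN} and Vacossin \cite{Vac}. The idea of applying it along the fastest direction is due to Dyatlov and J\'ez\'equel \cite{DJ}; see also \cite{ADM,Cu}. Linearization at the scale of a wave packet, which needs only a continuous splitting, is used for normally hyperbolic trapping in \cite{NZ2}.

Our problem does not reduce to an estimate at fixed frequency. A wave can reach infinite frequency in finite time. An element of $D(P^*)$ may a priori descend from infinite frequency on one part of $K$ and return there on another, and it starts $(m-1)/2$ derivatives below the regularity we need. We therefore argue by duality. Every test function with frequencies in $[\La,\La^2]$ is split, with bounded norms and error $O(\La^{-\infty})$, into two parts. One leaves a neighborhood of $K$ in the future and the other in the past, both in time $O(\log\La)$. This gives an estimate with a single logarithmic loss, which is just enough.

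Section \ref{pre} fixes notation and states the basic lemmas. Theorem \ref{main} is proved in Section \ref{secmain}, and Theorem \ref{equiv} and Corollary \ref{KG} in Section \ref{secequiv}. Appendix \ref{appa} deals with the classical trajectories, Appendix \ref{appb} with wave packets, and Appendix \ref{appc} with examples.

\section{Preliminary}\label{pre}

Put $\kappa=(m-1)/2$. Let $\chi\in C^\infty(\re)$ be nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and let $\ochi=1-\chi$. We write $S^k$ for the class $S^k_{1,0}$ with bounds uniform in $x$. The class $S^{k,l}$ is defined by $|\pa_x^\alpha\pa_\xi^\beta a|\le C_{\alpha\beta}\jap{\xi}^{k-|\beta|}\jap{x'}^{l-|\alpha|}$. For the calculus and the sharp G\aa rding inequality see \cite[Chapter 18]{Ho}. We set
\[
Q=\jap{D}^{-\kappa}P\jap{D}^{-\kappa},\qquad U(t)=e^{-itQ}.
\]
The Weyl symbol of $Q$ is real and equals $q$ modulo $S^0$ for $|\xi|\ge1$. So $U(t)$ is unitary, is bounded on each $H^s$, and satisfies Egorov's theorem with the flow $\Phi_t$.

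We identify subsets of $S^*$ with cones in $\re^{2n}$. Tangent vectors at $\rho=(x,\xi)$, and small distances from $\rho$, are measured by
\[
|(\delta x,\delta\xi)|_\rho^2=|\delta x|^2+|\xi|^{-2}|\delta\xi|^2 .
\]
In these norms the derivatives of $\Phi_t$ are bounded for bounded $t$. We call $|\xi|$ the frequency of $\rho$. As $\Phi_t$ preserves $\xi\cdot dx$,
\begin{equation}\label{freq}
|\xi|\le\norm{d\Phi_t(\rho)}\,|\xi(t)|.
\end{equation}

A set $X\subset\re$ is \emph{$\nu$-porous on scales $a$ to $b$} if each interval $I$ with $a\le|I|\le b$ contains an interval of length $\nu|I|$ disjoint from $X$. The fractal uncertainty principle \cite{BD}, in the form given in \cite[Proposition 2.10]{DJN}, says the following. If $X,Y\subset\re$ are $\nu$-porous on scales $h$ to $1$, then $\norm{1_X(x)1_Y(hD)}\le Ch^\beta$ on $L^2(\re)$, where $C,\beta>0$ depend only on $\nu$. The sets need not be bounded. Rescaling with $h=L^{-2}$ gives:

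\begin{lem}\label{fup}
For each $\nu\in(0,1)$ there is $L>1$ such that $\norm{1_X(x)1_Y(D)}\le1/2$ whenever $X,Y$ are measurable and $\nu$-porous on scales $1/L$ to $L$.
\end{lem}

The next two lemmas are proved in Appendix \ref{appa}, under Assumptions \ref{assa}, \ref{assb} and \ref{assc}.

\begin{lem}\label{cones}
There are $T_0,C_0>0$ with the following property, where $\Phi=\Phi_{T_0}$. For each $\delta>0$ there are a periodic neighborhood $\cU\subset S^*$ of $K$, bounded in $x'$, and cones $\cC_\pm(\rho)\subset\re^{2n}$ for $\rho\in\cU$, such that:
\begin{enumerate}
\item If $\rho,\Phi\rho,\dots,\Phi^j\rho\in\cU$ and $e\in\cC_+(\rho)$ is a unit vector, then $d\Phi^je\in\cC_+(\Phi^j\rho)$, $|d\Phi^je|\ge2^j$ and $\norm{d\Phi^j(\rho)}\le C_0|d\Phi^je|$.
\item If also $j\ge1$, there are $J\ge2^j$, a unit covector $\sigma_+$ at $\rho$ and a unit vector $e_+$ at $\Phi^j\rho$ with
\begin{equation}\label{rankone}
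|d\Phi^j(\rho)Z-J\sigma_+(Z)e_+|\le C_02^{-j}J|Z|\quad\text{for all }Z.
\end{equation}
The vector $e_+$ lies in $\cC_+(\rho')$ for all $\rho'\in\cU$ within a fixed distance of $\Phi^j\rho$.
\item The same holds for $\Phi^{-1}$, with $\cC_-$ and $\sigma_-$. If $\sigma_\pm$ are both defined at $\rho$, their Poisson bracket satisfies $|\{\sigma_+,\sigma_-\}|\ge(C_0|\xi|)^{-1}$.
\item No $C^1$ curve of length $\delta$ in $\cU$ is everywhere tangent to $\cC_+$, or everywhere tangent to $\cC_-$.
\end{enumerate}
\end{lem}

An \emph{$r$-chain} is a sequence $\rho_0,\rho_1,\dots$ in which $\rho_{j+1}$ lies within distance $r\lambda_j^{-1/2}$ of $\Phi\rho_j$, where $\lambda_j$ is the frequency of $\Phi\rho_j$.

\begin{lem}\label{holes}
Let $\delta$ be small, and let $\cU_0\Subset\cU_1\Subset\cU$ be periodic neighborhoods of $K$ (compactness is modulo periods). There is $\nu\in(0,1)$ such that the following holds for large $|\xi|$ and all $r\ge1$. Let $e$ be a unit vector at $\rho=(x,\xi)$, and let
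\[
I=\{\rho+se:|s|\le\ell\},\qquad r|\xi|^{-1/2}\le\nu\ell\le\nu^2 .
\]
Suppose $e\in\cC_+(\rho')$ for all $\rho'\in I\cap\cU$. Then there is $\rho^*\in I$ such that every $r$-chain starting within $\nu\ell$ of $\rho^*$ leaves $\cU_1$ in at most $\log_2|\xi|$ steps. Until then its frequencies lie between $c|\xi|^{1/2}$ and $|\xi|^C$. The same holds for $\Phi^{-1}$ and $\cC_-$.
\end{lem}

We fix these neighborhoods and $\nu$. Let $A=\Op(a)$, where $a\in S^0$ and $0\le a\le1$. We take $a$ supported in a cone $\Subset\cU_1$ and equal to $1$ near $\overline{\cU_0}$ for $|\xi|\ge1$. Put
\[
\cL_\pm=U(\pm T_0)A .
\]

For $\rho\in\re^{2n}$ and a symplectic matrix $G$, let $W_{\rho,G}$ be a unitary operator with $W_{\rho,G}^{-1}\Op(b)W_{\rho,G}=\Op(b(\rho+G\,\cdot))$ for all $b$. It is unique up to a phase. The \emph{packet} with center $\rho$ and frame $G$ is $\phi_{\rho,G}=W_{\rho,G}\phi_0$, where $\phi_0=\pi^{-n/4}e^{-|x|^2/2}$. For every $G$,
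\begin{equation}\label{resol}
f=(2\pi)^{-n}\int\jap{f,\phi_{\rho,G}}\phi_{\rho,G}\,d\rho .
\end{equation}
Let $G_\lambda=\mathrm{diag}(\lambda^{-1/2},\lambda^{1/2})$ and $G_\rho=G_{|\xi|}$, so that $|G_\rho Z|_\rho=|\xi|^{-1/2}|Z|$.

From now on $\La$ is a large parameter. A function depending on $\La$ is \emph{negligible} if it is $O(\La^{-\infty})$ in $H^\kappa$. A packet is \emph{admissible} if $\La^{1/3}\le|\xi|\le\La^C$ and $\norm{G_\rho^{-1}G}\le|\xi|^{1/12}$. The next lemma is proved in Appendix \ref{appb}.

\begin{lem}\label{packets}
Let $r=\La^\e$ with $\e>0$. The following hold up to negligible errors, uniformly over admissible packets.
\begin{enumerate}
\item $\Op(b)\phi_{\rho,G}=0$ if $b$ lies in a bounded subset of $S^0$ and vanishes within a fixed distance of $\rho$.
\item If $G'$ is symplectic and $\norm{G'^{-1}d\Phi(\rho)G}\le C_1$, then
\[
\cL_+\phi_{\rho,G}=\int_{|Z|\le r}c(Z)\,\phi_{\Phi\rho+G'Z,G'}\,dZ,\qquad \int_{|Z|\le r}|c|\le C_2,
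\]
where $C_2$ depends on $C_1$ but not on $\La$. The same holds for $\cL_-$ and $\Phi^{-1}$.
\item $\phi_{\rho,G}=\int c(Z)\phi_{\rho+G_\rho Z,G_\rho}\,dZ$, where $|c|\le1$ and the integral is over $|Z|\le r\norm{G_\rho^{-1}G}$.
\end{enumerate}
\end{lem}

\section{Proof of Theorem \ref{main}}\label{secmain}

It is enough to show that $\jap{Pu,u}$ is real for each $u\in D(P^*)=\{u\in L^2:Pu\in L^2\}$. Fix such a $u$ and put $v=\jap{D}^\kappa u$. Then
\begin{equation}\label{veq}
v\in H^{-\kappa},\qquad Qv\in H^\kappa,\qquad U(t)v-v\in H^\kappa .
\end{equation}
Let $w=\jap{x'}^{-(1+\mu)/2}$. We need two regularity statements.

\begin{prop}\label{outer}
There is $R_1$ such that $w\,\ochi(|x'|/R_1)v\in L^2$. Moreover $\Op(b)v\in L^2$ for every $b\in S^0$ whose support is bounded in $x'$ and disjoint from $\cU_0$.
\end{prop}

\begin{prop}\label{inner}
Let $E_\La=\Op(e_\La)$, with $e_\La$ real, bounded in $S^0$ and supported in $\{|x|\le\La^{3m},\ \La/2\le|\xi|\le2\La^2\}$. Then, for each real $\chi_1\in C_c^\infty(\re^{n'})$,
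\[
\norm{E_\La\chi_1(x')v}^2=o(\log\La),\qquad\La\to\infty .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\chi(|x|/\La^{2m})$ and $\Psi=\chi(\log\jap{D}/\log\La)$. Since $X\Psi\to1$ strongly and $X\Psi u\in C_c^\infty$,
\[
\jap{Pu,u}-\jap{u,Pu}=\lim_{\La\to\infty}\bigl\langle([X,P]\Psi+X[\Psi,P])u,u\bigr\rangle .
\]
The operator $[X,P]\Psi$ has norm $O(\La^{-2m}\La^{2(m-1)})$. Next, $[\Psi,P]=[\Psi,P-p_0(D)]$, and each derivative of the symbol of $\Psi$ carries a factor $1/\log\La$. Hence $(\log\La)X[\Psi,P]$ is bounded in $\Op S^{m-1,-1-\mu}$. Up to a smoothing operator of size $O(\La^{-\infty})$, its symbol is supported in $\{|x|\le2\La^{2m},\ \La\le\jap\xi\le\La^2\}$. Choose $e_\La=1$ near this set. Then
\[
|\jap{X[\Psi,P]u,u}|\le\frac{C}{\log\La}\norm{E_\La wv}^2+o(1).
\]
This tends to $0$ by Propositions \ref{outer} and \ref{inner}.

For the second assertion, note that Assumptions \ref{assb} and \ref{assc} enter only through Lemmas \ref{cones} and \ref{holes} and the second part of Proposition \ref{outer}. Their proofs rest on finitely many strict inequalities for the flow over bounded times and its first two derivatives, on a set bounded in $x'$. These persist, with the same neighborhoods and cones, under a small $C^3$ change of the principal coefficients in $\{|x'|\le R_0\}$. The radius $R_1\ge R_0$ depends only on $p_m$ outside that set. No other step uses periodicity.
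\end{proof}

\subsection{Regularity away from the trapped set}

The estimate near infinity is a radial point estimate in the sense of Melrose \cite{Me}; compare \cite{Va,NT1}. We give the proof because we need it in both time directions and for $n''>0$.

\begin{proof}[Proof of Proposition \ref{outer}]
Put $V=\pa_{\xi'}p_0$ and $\gamma=\mu/2$. Choose $c_0>0$ so that $|V|\ge c|\xi|^{m-1}$ on $\Omega=\{|p_0|\le c_0|\xi|^m\}$. Let $\theta(\xi)\in S^0$ be supported in $\Omega\cap\{|\xi|\ge1\}$ and equal to $1$ where $|p_0|\le c_0|\xi|^m/2$ and $|\xi|\ge2$. For large $|x'|$, ellipticity shows that $u\in H^m$ microlocally near the support of $1-\theta$. On $\Omega$ define
\[
\eta=\frac{x'\cdot V}{|x'||V|},\qquad y=|x'|(1+2\eta),\qquad\zeta=|\xi|(1+y^{-\gamma}).
\]
We work where $\eta\ge-1/4$, so that $y$ is comparable to $|x'|$. There
\begin{align*}
H_{p_m}\eta&=|V||x'|^{-1}(1-\eta^2)+O(|x'|^{-1-\mu}|\xi|^{m-1}),\\
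H_{p_m}y&=|V|(2+\eta)+O(|x'|^{-\mu}|\xi|^{m-1}),
\end{align*}
and $H_{p_m}\log|\xi|=O(|x'|^{-1-\mu}|\xi|^{m-1})$. So for large $|x'|$ we have $H_{p_m}y\ge c|\xi|^{m-1}$ and $H_{p_m}\zeta\le0$, and also $H_{p_m}\eta\ge0$ if $|\eta|\le1/4$.

For $s=\kappa,\kappa-\frac12,\dots,0$ we show that $\jap{x'}^{-(1+\gamma)/2}u\in H^{\kappa-s}$ microlocally in a region $\{|x'|>R(s),\ \eta>\eta(s)\}$, with $-1/4\le\eta(s)<0$. The case $s=\kappa$ is trivial. Assume the claim for $s+\frac12$. Let $\varrho\ge0$ be nondecreasing, supported in $(\eta(s+\frac12),\infty)$, and equal to $1$ to the right of some negative number. For $R$ large and $0<\e\le1$ put
\[
a_\e=\theta(\xi)\varrho(\eta)\,\ochi(y/R)\,(2-y^{-\gamma})\,\zeta^{-s}(1+\e\zeta)^{-m},\qquad
b_\e=\jap{x'}^{-(1+\gamma)/2}\jap\xi^{\kappa}a_\e .
\]
The symbols $a_\e$ are bounded in $S^{-s,0}$. Every factor of $a_\e$ except $\theta$ is nondecreasing along $H_{p_m}$. The factor $2-y^{-\gamma}$ gives
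\[
H_{p_m}a_\e^2\ge c\,b_\e^2+f_\e,
\]
where $f_\e$ is bounded in $S^{m-1,-1}$ and supported in the support of $\nabla\theta$. On the other hand,
\[
|\jap{i[P,\Op(a_\e^2)]u,u}|\le2\norm{Pu}\norm{\Op(a_\e^2)u}\le C,
\]
the integration by parts being valid because $\Op(a_\e^2)u\in H^{2m}$. Now apply the sharp G\aa rding inequality. Its error and the lower order terms of the commutator are bounded in $S^{m-2-2s,-1-\mu}$. They are microlocalized on the support of $a_\e$, so the induction hypothesis controls them. Thus $\norm{\Op(b_\e)u}\le C$, and letting $\e\to0$ completes the induction.

The same argument for $-P$ covers $\eta\le0$. This proves the first assertion.

By Lemma \ref{escape}, each point of $S^*\setminus K$ either is non-characteristic or is carried by some $\varphi_t$ into $\{|x'|>3R_1\}$. The set $\{|x'|\le3R_1\}\setminus\cU_0$ is compact modulo periods, so it is covered by finitely many periodic open sets of these two kinds. On the first kind use ellipticity of $Q$. On the second use Egorov's theorem, \eqref{veq} and the first assertion.
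\end{proof}

\subsection{Regularity at the trapped set}

Let $T=\lceil4\log_2\La\rceil$ and $\Pi=\ochi(|D|/\La^{1/4})\chi(|x'|/R_2)$. Here $R_2$ is a large constant depending on $\cU$ and $\chi_1$. We call a family $g=g_\La$ \emph{forward escaping} if
\[
\cL_+^Tg\qquad\text{and}\qquad(1-\Pi)\cL_+^jg,\quad0\le j\le T,
\]
are negligible, uniformly in $j$. \emph{Backward escaping} is defined with $\cL_-$.

\begin{lem}\label{dual}
If $g$ is bounded in $L^2$ and is forward or backward escaping, then $|\jap{v,g}|=o(\sqrt{\log\La})$.
\end{lem}

\begin{lem}\label{split}
Let $f=\chi_1E_\La\psi$, where $\psi=\psi_\La$ and $\norm\psi\le1$. Up to a negligible error $f=g_++g_-$, where $g_\pm$ are bounded in $L^2$, $g_+$ is forward escaping and $g_-$ is backward escaping.
\end{lem}

Since $v\in H^{-\kappa}$, these two lemmas give Proposition \ref{inner} by duality.

\begin{proof}[Proof of Lemma \ref{dual}]
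Consider the forward case and put $g_j=\cL_+^jg$. We have $\norm{g_j}_{H^{-1/2}}\le\La^{-1/8}\norm{g_j}+O(\La^{-\infty})$. By the sharp G\aa rding inequality,
\[
\norm{g_{j+1}}^2+\norm{(1-A)g_j}^2=\norm{g_j}^2-2\jap{(A-A^2)g_j,g_j}\le\norm{g_j}^2+C\norm{g_j}^2_{H^{-1/2}} .
\]
Hence $\norm{g_j}\le C$ for $j\le T$, and $\sum_{j<T}\norm{(1-A)g_j}^2\le C$. Next,
\[
\jap{v,g_j}=\jap{v,(1-A)g_j}+\jap{v,g_{j+1}}+\jap{U(T_0)v-v,g_{j+1}}.
\]
The last term is $O(\La^{-1/8})$, by \eqref{veq} and $\kappa\ge1/2$.

Choose a real $b$ as in Proposition \ref{outer}, equal to $1$ near the support of $1-a$ in $\{|x'|\le2R_2,\ |\xi|\ge2\}$. Let $\Pi'=\ochi(4|D|/\La^{1/4})$. Then $(1-\Op(b)\Pi')(1-A)g_j$ is negligible. Summing over $j$ and using the Cauchy--Schwarz inequality,
\[
|\jap{v,g}|\le C\sqrt T\,\norm{\Pi'\Op(b)v}+O(T\La^{-1/8}).
\]
Finally $\norm{\Pi'\Op(b)v}\to0$, because $\Op(b)v\in L^2$.
\end{proof}

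\begin{proof}[Proof of Lemma \ref{split}]
Let $M\ge4$ be a bound for $2\norm{d\Phi^{\pm1}}$. Put
\[
r=\La^\e,\qquad R=\La^{10\e},\qquad t_0=\lceil2\log_2R\rceil,\qquad\Gamma=\La^{1/100},
\]
and fix $\e>0$ so small that $M^{t_0}\le\Gamma$ for large $\La$. Then $R\le\Gamma^{1/2}$. By \eqref{freq}, frequencies change by at most a factor $\Gamma$ in $t_0$ steps.

A \emph{superposition} will mean an integral of packets against a measure of total mass $O(\La^C)$, up to a negligible error. A superposition of uniformly escaping packets is escaping, since $\norm{\cL_\pm^j}_{H^\kappa\to H^\kappa}\le\La^C$ for $j\le T$.

\smallskip
\emph{Step 1. Reduction to boxes.} Take a dyadic frequency decomposition $f=\sum f_\lambda$, with $\sum\norm{f_\lambda}^2\le C$. By \eqref{resol}, the transform
\[
\cT_\lambda f(Z)=(2\pi)^{-n/2}\jap{f,\phi_{G_\lambda Z,G_\lambda}}
\]
is an isometry. Tile $\re^{2n}$ by cubes $\cB$ of side $R$, and put $f_{\lambda,\cB}=\cT_\lambda^*1_\cB\cT_\lambda f_\lambda$. Then $\sum\norm{f_{\lambda,\cB}}^2\le C$. Up to a negligible error, $f$ is a sum of $O(\La^C)$ of these pieces. For each of them the center $\rho_0$ of the box $G_\lambda\cB$ has bounded $x'$, and its frequency $\lambda_0$ is comparable to $\lambda\in[c\La,C\La^2]$.

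We will write each piece, up to a negligible error, as $g_{+,\lambda,\cB}+g_{-,\lambda,\cB}$, where $\norm{g_{\pm,\lambda,\cB}}\le C\norm{f_{\lambda,\cB}}$. The two terms will be superpositions of forward and of backward escaping packets, respectively. Their centers will lie in a fixed multiple of the box, and their frames will satisfy $\norm{G_\lambda^{-1}G}\le CR^{1/2}$.

This is enough. Two such terms have inner product $O(\La^{-\infty})$, unless their values of $\lambda$ are comparable and fixed multiples of their boxes meet. Each term has a bounded number of such neighbors. So the sums $g_\pm$ are bounded in $L^2$.

\smallskip
\emph{Step 2. A criterion for escape.} Apply Lemma \ref{packets}(2) repeatedly to a packet, and Lemma \ref{packets}(3) at most once. As $C_2^T\le\La^C$, this writes $\cL_+^j\phi_{\rho,G}$ as a superposition for each $j\le T$. By Lemma \ref{packets}(1), $A$ removes any packet centered outside $\cU_1$. So $\phi_{\rho,G}$ is forward escaping if every sequence of centers produced in this way leaves $\cU_1$ in fewer than $T$ steps, with admissible packets and bounded $x'$ until then. If $G_\rho^{-1}G$ is bounded, we may take $G'=G_{\Phi\rho}$ at each step. The sequences of centers are then $r$-chains.

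Suppose that $\Phi^j\rho_0\notin\cU$ for some $0\le j\le t_0$. For $t_0$ steps, $r$-chains starting in the box stay within $\La^{-1/4}$ of the orbit of $\rho_0$. So they leave $\cU_1$, and the whole piece is forward escaping. The case $-t_0\le j\le0$ is symmetric. From now on we assume $\Phi^j\rho_0\in\cU$ for $|j|\le t_0$.

\smallskip
\emph{Step 3. The holes.} Apply Lemma \ref{cones}(2) and (3) at $\rho_0$ with $j=t_0$. The linear forms $\lambda_0^{1/2}\sigma_\pm\circ G_{\rho_0}$ have norm one, and their Poisson bracket is bounded away from zero. Hence there is a symplectic $G$, with $G_{\rho_0}^{-1}G$ bounded, such that for $Z=(X,\Xi)$
\[
\lambda_0^{1/2}\sigma_+(GZ)=X_1,\qquad\lambda_0^{1/2}\sigma_-(GZ)=c_1\Xi_1,\qquad C^{-1}\le|c_1|\le C .
\]
Let $F=W_{\rho_0,G}^{-1}f_{\lambda,\cB}$. It is a superposition of packets with bounded frames and centers of size $O(R)$. So we can fix $\theta\in C_c^\infty(\re^n)$ such that $\Theta=\theta(x/R)\theta(D/R)$ satisfies $\Theta F=F+O(\La^{-\infty})$ in $\mathcal S$. Let $\theta$ be supported in the ball of radius $C_3/4$.

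Let $L$ be given by Lemma \ref{fup} for the porosity constant $\nu/5$. Consider the line
\[
\gamma(s)=\Phi^{t_0}\rho_0+sJ\lambda_0^{-1/2}e_+ .
\]
For $|s|\le2C_3R$ it stays within $o(1)$ of $\Phi^{t_0}\rho_0$. Let $I\subset[-2C_3R,2C_3R]$ be an interval with $1/L\le|I|\le L$. The segment $\gamma(I)$ has half-length $\ell=(\frac12+o(1))J\lambda_0^{-1/2}|I|$. Its frequency is at least $c\lambda_0/J$ by \eqref{freq}. As $J\ge R^2$, we have $rJ^{-1/2}\to0$, so Lemma \ref{holes} applies. It gives $s_I\in I$ such that
\begin{equation}\label{hole}
\text{$r$-chains starting within $\tfrac13\nu|I|J\lambda_0^{-1/2}$ of $\gamma(s_I)$ leave $\cU_1$.}
\end{equation}
They do so in at most $3\log_2\La$ steps, with frequencies at least $\La^{1/3}$.

Let $H_+$ be the union of $\{|s|>C_3R\}$ and all the intervals $\{|s-s_I|<\nu|I|/4\}$. Its complement is closed and $\nu/5$-porous on scales $1/L$ to $L$. Define $H_-$ in the same way, using $\Phi^{-1}$ and the variable $\Xi_1$.

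\smallskip
\emph{Step 4. The splitting.} Let $\Pi_+=1_{\re\setminus H_+}(x_1)$ and $\Pi_-=1_{\re\setminus H_-}(D_1)$. By Lemma \ref{fup}, $\norm{\Pi_+\Pi_-}\le1/2$. With $F'=(1-\Pi_+\Pi_-)^{-1}F$ we get
\[
F=F_++F_-,\qquad F_+=(1-\Pi_+)\Pi_-F',\qquad F_-=(1-\Pi_-)F',
\]
and $\norm{F_\pm}\le2\norm F$. Put $g_{\pm,\lambda,\cB}=W_{\rho_0,G}\Theta F_\pm$.

Let $N_+$ be the symplectic map which multiplies $X_1$ by $R^{-1/2}$ and $\Xi_1$ by $R^{1/2}$. The packet $\phi_{Z,N_+}$ has width $R^{-1/2}$ in $x_1$. The operator $\theta(D/R)$ is convolution with a Schwartz function of width $1/R$, and $F_+$ is supported in $\{x_1\in H_+\}$. Therefore $\jap{\Theta F_+,\phi_{Z,N_+}}=O((\La\jap Z)^{-\infty})$ unless
\begin{equation}\label{centers}
|Z|\le C_3R/2\quad\text{and}\quad|X_1-s_I|\le\nu|I|/4+R^{-1/4}\ \text{ for some }I .
\end{equation}
By \eqref{resol}, $g_{+,\lambda,\cB}$ is a superposition of the packets $\phi_{\rho_0+GZ,GN_+}$ with $Z$ as in \eqref{centers}. The same reasoning on the Fourier side applies to $g_{-,\lambda,\cB}$, with the frame $N_+^{-1}$. It remains to show that these packets escape. We treat the forward case.

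\smallskip
\emph{Step 5. Packets in the holes escape.} For the first $t_0$ steps use the frames $G^{(j)}=d\Phi^j(\rho_0)GN_+$. The centers start at $\rho_0'=\rho_0+GZ$ and obey $\rho'_j=\Phi\rho'_{j-1}+G^{(j)}Z_j$, with $|Z_j|\le r$. Taylor's formula and induction give
\begin{equation}\label{lin}
\rho_j'=\Phi^j\rho_0+d\Phi^j(\rho_0)G\tilde Z_j+O(\Gamma^6\lambda_0^{-1}),\qquad\tilde Z_j=Z+N_+(Z_1+\dots+Z_j).
\end{equation}
Indeed $|\tilde Z_j|\le CR$, so the linear term is $O(\Gamma^2\lambda_0^{-1/2})$, and each quadratic error is amplified by at most $\Gamma$. Also $\norm{G_{\rho_j'}^{-1}G^{(j)}}\le C\Gamma^2$, so the packets are admissible. Finally
\[
(G^{(j+1)})^{-1}d\Phi(\rho_j')G^{(j)}=1+O(\Gamma^6\lambda_0^{-1/2}),
\]
so Lemma \ref{packets}(2) does apply at each step.

The first coordinate of $\tilde Z_{t_0}$ is $X_1+O(t_0rR^{-1/2})=X_1+o(1)$, and $2^{-t_0}|\tilde Z_{t_0}|=O(1/R)$. By \eqref{rankone} and \eqref{lin},
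\[
\rho'_{t_0}=\gamma(X_1)+o(J\lambda_0^{-1/2}).
\]
Now change to the isotropic frame by Lemma \ref{packets}(3). By \eqref{rankone} again, this moves the center by at most
\[
r\max_{|Z'|=1}|G^{(t_0)}Z'|_{\rho'_{t_0}}\le CrJ\lambda_0^{-1/2}(R^{-1/2}+2^{-t_0}R^{1/2})=o(J\lambda_0^{-1/2}).
\]
By \eqref{centers}, all the new centers lie in the ball described in \eqref{hole}. From there on the centers form $r$-chains, and these leave $\cU_1$. The total number of steps is less than $T$, so Step 2 finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{equiv}}\label{secequiv}

We consider $\varphi_t$ on $\Sigma/\ze^{n''}$, where $K$ becomes compact. Let $\alpha$ be the restriction of $\xi\cdot dx$ to $\Sigma$. It vanishes nowhere, because $\Sigma\to\re^n$ is a submersion. It annihilates the flow direction, and
\begin{equation}\label{alpha}
\varphi_t^*\alpha=k_t\alpha,\qquad k_t=|\xi|/|\xi(t)| .
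\end{equation}
Since $S^*$ is a contact manifold, the kernel of $d\alpha$ on $\ker\alpha$ is exactly the flow direction.

\subsection{Dimension three}

\begin{proof}[Proof of Theorem \ref{equiv}(1)]
Suppose that Assumption \ref{assc} fails. Replacing $P$ by $-P$ if necessary, $K$ contains a curve tangent to $E^u$, that is, an arc of a strong unstable leaf. Average the forward images of arc length on it and take a limit. By Pesin and Sinai \cite{PS} (see also \cite[Chapter 11]{BDV}), almost every ergodic component $\omega$ of the limit has conditional measures with positive densities on the strong unstable leaves. Fix such an $\omega$. Its support $S$ lies in $K$ and is a union of these leaves.

Let $c$ be the $\omega$-almost sure growth rate of $\log|\xi(t)|$. By \eqref{alpha} and Lemma \ref{sympl}, the four Lyapunov exponents of $\omega$ are
\[
\lambda_u>0,\qquad0,\qquad-c,\qquad-\lambda_u-c<0 .
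\]

Suppose $c>0$. Then only the flow direction has exponent zero, and $\omega$ is absolutely continuous on its unstable manifolds. So the trajectories whose forward averages converge to $\omega$ have positive volume \cite{PuS}. On them $|\xi(t)|$ grows exponentially, and they are incomplete. This contradicts the hypothesis.

Suppose $c\le0$. The entropy of $\omega$ is at least $\lambda_u$ \cite[Part II]{LY}. By Ruelle's inequality \cite{Ru} for the reversed flow, it is at most $\lambda_u+c$. Hence $c=0$ and Ruelle's inequality is an equality. By \cite[Part I]{LY}, $\omega$ then has positive densities on the strong stable leaves too, so $S$ is a union of those leaves as well.

Thus through each point of $S$ pass three curves in $S$ whose tangents span $\ker\alpha$. If a ball touches $S$ from outside, its normal at the point of contact is therefore orthogonal to $\ker\alpha$. By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo}, $S$ is invariant under every smooth vector field tangent to $\ker\alpha$. These fields and their brackets span $T\Sigma$, so $S$ is open by Chow's theorem. Hence $S$ contains a component of $\Sigma/\ze^{n''}$. This is impossible, since each component projects onto the whole base, whereas $K$ is bounded in $x'$.
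\end{proof}

\begin{proof}[Proof of Corollary \ref{KG}]
After conjugation by $|\det g|^{1/4}$, the operator $-\Box_g$ satisfies Assumption \ref{assa} with $n'=2$ and $x''=t$. Consider first the metric $h-dt^2$. When parametrized by $t$, its null flow is the product of the geodesic flow of $h$ and a translation. It has a splitting as in Assumption \ref{assb}, with $E^c$ spanned by the flow direction and $\pa_t$. Such a splitting survives a time change: pass to the quotient by the flow direction and lift back as in the proof of Lemma \ref{sympl}. All null geodesics are complete, because the momentum dual to $t$ is conserved. So Assumption \ref{assc} holds by Theorem \ref{equiv}(1), and the second part of Theorem \ref{main} applies.
\end{proof}

\subsection{Attractors}

\begin{proof}[Proof of Theorem \ref{equiv}(2)]
Suppose the incomplete null bicharacteristics have positive measure. We may assume this for the forward direction. By Lemma \ref{escape} and Axiom A, a set of positive measure of them converges to one basic set $\cA$. By Bowen and Ruelle \cite[Theorem 5.6]{BR}, $\cA$ is an attractor in $\Sigma/\ze^{n''}$.

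On a periodic orbit in $\cA$, the form $\alpha$ is an eigenvector of the adjoint return map. So it annihilates exactly one of the stable and unstable bundles. Periodic orbits are dense and $\cA$ is connected, so it is the same bundle on all of $\cA$. By \eqref{alpha}, $|\xi(t)|$ either grows or decays exponentially, uniformly on $\cA$. Decay would make all trajectories converging to $\cA$ forward complete. Hence it grows.

Since $q$ is conserved, $q/|\xi|$ decays near $\cA$, so $\cA$ is an attractor in $S^*$ too. Choose a periodic neighborhood $\Omega\subset S^*$ of $\cA$ and $T>0$ such that $\varphi_T(\overline\Omega)\subset\Omega$, and $|\xi(t)|\ge8|\xi|$ on $\Omega$ for $T\le t\le2T$. Let $0\le a_0\le1$ be smooth and periodic, supported in $\Omega$, and equal to $1$ near $\varphi_T(\overline\Omega)$. For large $\lambda$ put
\[
A=\Op\bigl(a_0\,\ochi(|\xi|/\lambda)\bigr),\qquad\cL=U(T)A .
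\]
By Egorov's theorem $\norm{\cL}_{H^{-\kappa}\to H^{-\kappa}}\le8^{-\kappa}+o(1)\le1/2$. Also $(1-A)\cL$ is $O(\lambda^{-\infty})$ from $H^{-\kappa}$ to $H^\kappa$.

Take $\rho$ over $\cA$ with frequency $3\lambda$, and set
\[
\phi=\phi_{\rho,G_\rho},\qquad F=\sum_{j\ge0}\cL^j\phi,\qquad v=\int_0^TU(t)F\,dt .
\]
Then $F$ and $v$ are bounded in $H^{-\kappa}$, and $(1-A)F=O(\lambda^{-\infty})$ in $H^\kappa$. Hence
\[
iQv=F-U(T)F=\phi+O(\lambda^{-\infty})\quad\text{in }H^\kappa,
\]
so that $u=\jap D^{-\kappa}v\in D(P^*)$. For $0\le t\le T$ the frequency of $\Phi_{-t-T}\rho$ is at most $3\lambda/8$, and so $\jap{\phi,U(t)\cL F}=O(\lambda^{-\infty})$. Therefore
\[
\operatorname{Re}\jap{iPu,u}=\frac12\int_{-T}^T\jap{\phi,U(t)\phi}\,dt+O(\lambda^{-\infty}).
\]
The trajectory of $\rho$ does not close up in $\re^{2n}$. So by \eqref{dyson} the integrand is $O(\jap{\lambda^{1/2}t}^{-2})+O(\lambda^{-\infty})$. Since $q(\rho)=0$ and $dq(\rho)\ne0$, at $t=\lambda^{-1/2}s$ it converges to $e^{-cs^2}$ for some $c>0$. The integral is thus asymptotic to a positive multiple of $\lambda^{-1/2}$. For large $\lambda$ the number $\jap{Pu,u}$ is not real, and $P$ is not essentially self-adjoint.
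\end{proof}

\appendix

\section{Geometry of the classical trajectories}\label{appa}

\begin{lem}\label{escape}
$K$ is closed and bounded in $x'$. On a half-trajectory in $\Sigma$, either $x'$ is bounded, or $|x'(t)|\ge c|t|$ for large $|t|$ and $|\xi(t)|$ has a positive limit.
\end{lem}

\begin{proof}
On $\Sigma$ and for large $|x'|$, Assumption \ref{assa} gives
\[
\frac{d^2}{dt^2}|x'|^2=2|\pa_{\xi'}q|^2+O(|x'|^{-\mu})\ge c>0 .
\]
So a trajectory which is far out escapes at linear speed in any time direction in which $|x'|$ is nondecreasing. Hence $K$ consists of the trajectories that remain in a fixed set $\{|x'|\le R\}$. On an escaping half-trajectory, $\frac{d}{dt}\log|\xi|=O(\jap{x'}^{-1-\mu})$ is integrable.
\end{proof}

\begin{lem}\label{sympl}
Suppose Assumption \ref{assb}. Then $\alpha$ vanishes on $E^u\oplus E^s$. Over $K$ there is a continuous, homogeneous, $d\Phi_t$-invariant splitting $\re^{2n}=\tilde E^u\oplus\tilde E^c\oplus\tilde E^s$, satisfying the inequalities of Assumption \ref{assb}, in which the lines $\tilde E^u,\tilde E^s$ project onto $E^u,E^s$. The symplectic complement of $\tilde E^u$ is $\tilde E^u\oplus\tilde E^c$, and that of $\tilde E^s$ is $\tilde E^c\oplus\tilde E^s$.
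\end{lem}

\begin{proof}
Since $E^c$ contains the flow direction, $E^u$ is uniformly expanded and $E^s$ uniformly contracted. Write $J_t=\norm{d\varphi_t|_{E^u}}$. Suppose that $\alpha\ne0$ on $E^u(\rho)$. By \eqref{alpha} and domination, the kernel of $\alpha$ at $\varphi_{-t}\rho$ approaches $E^c\oplus E^s$ as $t\to\infty$. So on the backward limit set of $\rho$ we have $\ker\alpha=E^c\oplus E^s$, and $k_t$ is comparable to $J_t$. There $d\alpha$ pairs $E^s$ nontrivially with $\ker\alpha$, and the flow multiplies this pairing by $k_t$. This gives
\[
k_t\le C\norm{d\varphi_t|_{E^s}}\norm{d\varphi_t|_{E^c\oplus E^s}}=o(J_t),
\]
a contradiction. The same argument applies to $E^s$. Hence $\alpha\neq0$ on $E^c$, and $k_t\le C\norm{d\varphi_t|_{E^c}}$ for all real $t$.

The filtration $\re\,\xi\cdot\pa_\xi\subset\ker dq\subset\re^{2n}$ is invariant. On its three quotients $d\Phi_t$ acts as $1$, $d\varphi_t$ and $k_t$. So $d\Phi_t$ is block triangular. The block $E^u$ dominates all other diagonal blocks in forward time, and $E^s$ does so in backward time. The off-diagonal terms involving these two blocks are removed by summing geometric series. This gives the splitting, with a smaller constant $c$.

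The symplectic form identifies $d\Phi_t$ with its inverse transpose, up to the scalar factor $k_t$. So the symplectic complements of the pairwise sums of the three bundles form another dominated splitting with the same dimensions. Such a splitting is unique \cite[Appendix B]{BDV}, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cones}]
Write a vector as $(s,y)\in\tilde E^u\oplus(\tilde E^c\oplus\tilde E^s)$. Choose $T_0$ so that on $K$ we have $d\Phi=\mathrm{diag}(a,B)$, with $|a|\ge16$ and $\norm B\le|a|/16$, and likewise for $\Phi^{-1}$ and $\tilde E^s$. Extend the bundles continuously, periodically and homogeneously to a neighborhood of $K$. For small $\beta>0$ let $\cC_+=\{|y|\le\beta|s|\}$, and define $\cC_-$ in the same way. Take $\cU$ so small that the off-diagonal blocks of $d\Phi$ are much smaller than $\beta$ whenever $\rho,\Phi\rho\in\cU$. Then $d\Phi$ maps $\cC_+$ into the cone of aperture $\beta/2$, and expands its vectors by at least $|a|/2$.

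Given an orbit segment as in (1), pull the covector $s$ back from $\Phi^j\rho$ to $\Phi^i\rho$ and normalize it. Call the result $\sigma_i$. By the dual cone estimate, $\ker\sigma_i$ is within angle $O(\beta)$ of $\{s=0\}$. The map $d\Phi$ sends $\ker\sigma_i$ to $\ker\sigma_{i+1}$ with norm at most $|a|/8$. Decompose a vector at $\rho$ into a multiple of $e\in\cC_+(\rho)$ and an element of $\ker\sigma_0$. This gives (1) and (2), with $\sigma_+=\sigma_0$ and with $C_0$ independent of small $\beta$. By Lemma \ref{sympl}, the symplectic duals of $\sigma_+$ and $\sigma_-$ are within angle $O(\beta)$ of $\tilde E^s$ and $\tilde E^u$, and these two lines are not symplectically orthogonal. This gives (3).

Suppose that (4) fails for a sequence of choices in which $\beta\to0$ and $\cU$ shrinks to $K$. Normalize the curves by translations and dilations and parametrize them by arc length. By the Arzel\`a--Ascoli theorem, a subsequence converges to a curve over $K$ tangent to $\tilde E^u$ or to $\tilde E^s$. Its projection contradicts Assumption \ref{assc}.
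\end{proof}

\begin{proof}[Proof of Lemma \ref{holes}]
The constants $C$ below do not depend on $\delta$ or $\nu$. If $\rho\notin\cU$, take $\rho^*=\rho$. Otherwise put $J_j=|d\Phi^j(\rho)e|$, and let $N$ be the first $j$ for which $\Phi^j\rho\notin\cU$ or $J_j\ell\ge\delta$. Lemma \ref{cones}(1) gives $N\le\log_2|\xi|$ and, for $i\le j\le N$,
\[
\norm{d\Phi^{j-i}(\Phi^i\rho)}\le CJ_j/J_i,\qquad\sum_{i<N}J_i\ell\le2\delta,\qquad J_j\ell\le C\delta .
\]
By \eqref{freq}, the frequency of $\Phi^j\rho$ is at least $c|\xi|/J_j\ge c|\xi|^{1/2}$. It is at most $C^N|\xi|$.

Write an $r$-chain as $\Phi^j\rho+Z_j$, and assume $|Z_0|\le3\ell$. As long as $Z_j$ is small,
\[
Z_{j+1}=d\Phi(\Phi^j\rho)Z_j+F_j(Z_j)+\e_j,\qquad|\e_j|\le Cr|\xi|^{-1/2}J_j^{1/2}\le C\nu\ell J_j^{1/2},
\]
where $F_j(0)=0$ and $|F_j(Z)-F_j(Z')|\le C(|Z|+|Z'|)|Z-Z'|$. Note that $\sum|\e_i|/J_i\le C\nu\ell$. For small $\delta$ and $\nu\le\delta$, Duhamel's formula and induction on $j\le N$ give
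\begin{equation}\label{chain1}
|Z_j|\le CJ_j\ell,\qquad|Z_j-d\Phi^j(\rho)Z_0|\le C\delta J_j\ell .
\end{equation}
For two chains with $|Z_0-Z_0'|\le2\nu\ell$, the same formula gives
\[
\frac{|Z_j-Z_j'|}{J_j}\le C\nu\ell+C\sum_{i<j}J_i\ell\,\frac{|Z_i-Z_i'|}{J_i},
\]
and therefore
\begin{equation}\label{chain2}
|Z_j-Z_j'|\le C\nu J_j\ell\le C\nu .
\end{equation}

Suppose that $\Phi^jI\subset\cU$ for all $j\le N$. Then $J_N\ell\ge\delta$, and the curve $\Phi^NI$ is tangent to $\cC_+$. By \eqref{chain1} its length exceeds $\delta$, contrary to Lemma \ref{cones}(4). So there are $\rho^*\in I$ and $j\le N$ with $\Phi^j\rho^*\notin\cU$. Choose $\nu$ so small that $C\nu$ is less than the distance from $\cU_1$ to the complement of $\cU$, and apply \eqref{chain2}.
\end{proof}

\section{Propagation of wave packets}\label{appb}

The argument is the usual expansion for coherent states; see Combescure and Robert \cite{CR}.

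\begin{proof}[Proof of Lemma \ref{packets}]
Let $\lambda=|\xi|$. Admissibility gives $|GZ|_\rho\le\lambda^{-5/12}|Z|$. Hence, for $f$ in a bounded subset of $\mathcal S$ and with $y$ the space variable,
\[
\bigl\|(y-x)^\alpha((D_y-\xi)/\lambda)^\beta W_{\rho,G}f\bigr\|\le C_{\alpha\beta}\lambda^{-5|\alpha+\beta|/12}.
\]
This proves (1), for all such functions $W_{\rho,G}f$ and for symbols of any order. In particular, when $Q$ and $A$ act on such functions, we may cut their symbols off to frequencies comparable to $\lambda$.

Let $t$ range over a bounded interval, and put $\rho_t=\Phi_t\rho$ and $G(t)=d\Phi_t(\rho)G$. Let $q_t$ be the second order Taylor polynomial of $q$ at $\rho_t$, plus the value at $\rho_t$ of the $S^0$ part of the symbol of $Q$. We can choose the phases of $W_t=W_{\rho_t,G(t)}$ so that $i\pa_tW_t=\Op(q_t)W_t$. With the frequency cutoff,
\[
(i\pa_t-Q)W_t=W_t(i\pa_t-\Op(r_t)),\qquad|\pa^\alpha r_t(Z)|\le C_\alpha\lambda\cdot\lambda^{-15/12}\jap Z^3=C_\alpha\lambda^{-1/4}\jap Z^3 .
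\]
So $\lambda^{1/4}\Op(r_t)$ is uniformly continuous on $\mathcal S$. Solve $i\pa_tf_t=\Op(r_t)f_t$ by a Dyson series, truncate it, and use Duhamel's formula. For every $N$ and for $f$ in a bounded subset of $\mathcal S$, we obtain
\begin{equation}\label{dyson}
U(t)W_0f=W_tf_t+O(\lambda^{-N})\ \text{ in }H^\kappa,\qquad f_t=f+O(\lambda^{-1/4})\ \text{ in }\mathcal S .
\end{equation}
Similarly $A\phi_{\rho,G}=W_0f$ up to a negligible error, with $f=a(\rho)\phi_0+O(\lambda^{-1/4})$ in $\mathcal S$.

Under the hypothesis of (2), $W_{\Phi\rho,G'}^{-1}W_{T_0}$ lies in a compact set of metaplectic operators. So $\cL_+\phi_{\rho,G}=W_{\Phi\rho,G'}f'+O(\lambda^{-N})$, with $f'$ bounded in $\mathcal S$. Expand by \eqref{resol}. The coefficients of $f'$ decrease rapidly in $Z$, and the $H^\kappa$ norms of the packets are $O((\lambda\jap Z)^\kappa)$. So the part $|Z|>r$ is negligible, and (2) follows.

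For (3), put $G''=G_\rho^{-1}G$. Since $\norm{(y,D_y)^\alpha\phi_{0,G''}}\le C_\alpha\norm{G''}^{|\alpha|}$, we have
\[
|\jap{\phi_{0,G''},\phi_{Z,1}}|\le C_N(\norm{G''}/|Z|)^N
\]
for all $N$. Now use \eqref{resol} again.
\end{proof}

\section{Examples}\label{appc}

These examples are not used in the proofs above.

\subsection*{Chaotic scatterers}
Consider a lens $dr^2+f(r)^2d\theta^2$ with $f'>0$, where $f=r$ near $0$ and $f'=1$ for large $r$. If $f'$ is small on a long interval, the deflection angle $\vartheta(b)$ takes all values modulo $2\pi$ as the impact parameter $b$ varies. Put three lenses at the vertices of a triangle, and choose $f$ so that the possible turning angles are regular values of $\vartheta$. Along trapped geodesics the linearized flow then alternates shears of size $|\vartheta'|\ge c$ with transversal shears of the size of the triangle. For a large triangle the cone criterion shows that the trapped set is a horseshoe, so Corollary \ref{KG} applies.

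\subsection*{Incomplete geodesics}
In Corollary \ref{KG}, let $s$ be the Fermi arc length coordinate near a simple closed geodesic of length $l$. Take $g=e^{2\e F}h-dt^2$, where $F=\sin(2\pi(t-s)/l)$ near the geodesic and $F=0$ farther away. Then $s=t$ is a null geodesic on which the frequency is proportional to $e^{-2\pi\e t/l}$. It is incomplete, although $\Box_g$ is essentially self-adjoint for small $\e$.

\subsection*{An asymptotically Minkowski example}
Use cylindrical coordinates $(t,r,\theta)$ on $\re^3$, and put $y=r-2$. For $|t|,|y|\le1$ let
\[
g=-2\,dt\,d\theta+(t^2+y^2-\e^2)d\theta^2+dy^2 .
\]
Interpolating lapse, shift and spatial metric, extend $g$ so that $dt$ is timelike outside this solid torus and $g$ is Minkowski outside a compact set. In the torus, the null geodesics other than the $t$-lines obey
\[
2\frac{dt}{d\theta}=t^2+y^2-\e^2+\Bigl(\frac{dy}{d\theta}\Bigr)^2,\qquad\frac{d^2y}{d\theta^2}=y+t\frac{dy}{d\theta}.
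\]
A trapped one has $|t|\le\e$ and keeps returning to $\{|y|\le2\e\}$. For small $\e$ the first equation prevents it from reaching $|y|=1$, and then the second gives $y\equiv0$. So $K$ consists of two annuli, with tangential rates $O(\e)$ and normal rates $\pm1+O(\e)$. Assumptions \ref{assa}, \ref{assb} and \ref{assc} hold with $n''=0$.

\subsection*{Measure zero is not enough in dimension four}
Let $Y$ be the mapping torus of a hyperbolic automorphism of the two-torus with positive eigenvalues. Use coordinates $x_1,x_2$ along its eigendirections and a suspension coordinate $s$, scaled so that
\[
P=D_yyD_y+2D_yD_s+e^{2s}D_1^2+e^{-2s}D_2^2
\]
is defined on $\re_y\times Y$. This is a Lorentzian wave operator. Let $K$ be the unit conormal bundle of $\{y=0\}$. In the natural frame the linearized flow along $K$ has constant coefficients. Its rates per unit of $s$ are $1,\frac12,0,-\frac12,-1,-\frac32$, up to a common sign. So $K$ has a splitting as in Assumption \ref{assb}. It also has both expanding and contracting normal directions, so the trajectories asymptotic to it have measure zero. Assumption \ref{assc} fails, as one of $E^u,E^s$ is tangent to $K$.

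The function $u=\chi(|y|)\log(y+i0)$ is in $L^2$, its wave front set lies in $K$, and $Pu\in C_c^\infty$. Integration by parts gives $|\operatorname{Im}\jap{Pu,u}|=\pi\operatorname{vol}(Y)$. So on this manifold the analogue of Proposition \ref{inner} fails, and $P$ is not essentially self-adjoint.

\end{document}
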